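\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fA}{\mathfrak A}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\reg}{\mathrm{reg}}

\title{Inertia and the relative monodromy of ramified sections}
\author{Claude}
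\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
Let $\cA\to S$ be a complex abelian scheme with no fixed part and with generically finite modular map. Dolce and Tropeano proved that every ramified section of $\cA$ has non-trivial relative monodromy. We give a short proof which produces the required loop directly: it is the difference between a loop based at a ramification point and the image of that loop under an inertia element. The proof uses no cohomology, no Hodge theory and no reduction to curves. As a complement, we show that both hypotheses on $\cA\to S$ can be dropped.
\end{abstract}

\section{Introduction}

\paragraph{Notation and background.}
Varieties are irreducible, reduced and quasi-projective over $\bC$, and paths are taken in the complex topology. Let $\bA_g$ be the moduli space of principally polarized abelian varieties of dimension $g$ with a level structure of some fixed level $\ge 3$, and let $\fA_g\to\bA_g$ be its universal family. For a variety $X$ over $\bA_g$ we put $\cA_X:=\fA_g\times_{\bA_g}X$. Sections of $\cA_X\to X$ are algebraic, and we regard them as morphisms $X\to\fA_g$ over $\bA_g$. The scheme $\cA_X$ is \emph{without fixed part} if its geometric generic fiber has zero $\overline{\bC(X)}/\bC$-trace.

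Following \cite{DT}, we fix a regular variety $S$ and an abelian scheme $\cA=\cA_S$, with modular map $p\colon S\to\bA_g$ and image $T=p(S)$. The fiberwise exponential
\[
\exp\colon\Lie(\fA_g)\to\fA_g(\bC)
\]
is a topological covering. The local lifts of a section $\sigma$ through $\exp$ are the \emph{logarithms} of $\sigma$, and those of the zero section are the \emph{periods}. Continuation of the periods along the loops of $S$ gives the monodromy group $\Mon(\cA)$. A loop which fixes all the periods changes the logarithms of $\sigma$ by a period. The periods so obtained form the \emph{relative monodromy group} $M^{\rel}_\sigma\subseteq\bZ^{2g}$.

\paragraph{Main results.}
Corvaja and Zannier \cite{CZ} showed that $M^{\rel}_\sigma\cong\bZ^2$ for a non-torsion section of a non-isotrivial elliptic scheme over a curve. Dolce and Tropeano \cite{DT} obtained a result in all dimensions for ramified sections, which we now define.

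Let $X\to Y$ be a dominant morphism of normal varieties over $\bA_g$. A finite extension of $\bC(Y)$ is called unramified if the normalization of $Y$ in it is unramified over $Y$. Let $X^{\ur}$ be the normalization of $Y$ in the largest such extension contained in $\bC(X)$. We get a factorization
\[
X\xrightarrow{\ q\ }X^{\ur}\longrightarrow Y.
\]

\begin{defn}
A section $\sigma$ of $\cA_X$ is \emph{unramified relative to $Y$} if $\sigma=\sigma'\circ q$ for a section $\sigma'$ of $\cA_{X^{\ur}}$. Otherwise it is \emph{ramified relative to $Y$}.
\end{defn}

When $p$ is generically finite, let $U_p\subseteq S$ be the dense open set of \cite{DT}, for which $p\colon U_p\to p(U_p)$ is finite and flat. A section of $\cA$ is \emph{ramified over $U_p$} if its restriction to $U_p$ is ramified relative to the normalization of $p(U_p)$. Our purpose is to give a simple proof of the main theorem of \cite{DT}.

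\begin{thm}[Dolce--Tropeano]\label{thm:main}
Suppose that $\cA\to S$ is without fixed part and that $p\colon S\to T$ is generically finite. If a section $\sigma$ of $\cA$ is ramified over $U_p$, then $M^{\rel}_\sigma\neq 0$.
\end{thm}

\begin{cor}[Dolce--Tropeano]\label{cor:rank}
If in addition $\Mon(\cA)$ acts irreducibly on $\bQ^{2g}$, then $M^{\rel}_\sigma\cong\bZ^{2g}$.
\end{cor}

The proof in \cite{DT} follows the cohomological method of \cite{CZ}. The Lefschetz theorem for quasi-projective varieties reduces the problem to a Stein curve. A comparison of several cohomology groups then produces an auxiliary holomorphic section over an unramified cover. Finally, a trace computation and the Lang--N\'eron theorem show that a multiple of $\sigma$ is unramified, and a separate argument passes from this multiple to $\sigma$.

Andr\'e \cite[\S3.2, third remark]{And} sketches a second proof when $S$ is a curve. It rests on the mixed Hodge structure on the cohomology of the local system of periods, and on Zucker's description of sections as Hodge classes. His extension of this description to bases of higher dimension uses a theorem of Graber and Starr.

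For elliptic schemes there is also a topological proof, due to Tropeano \cite{Tro}, and it is the closest to ours. His loop is made of two lifts of one loop in the base of the Legendre family, joined by a path along which the periods do not change. The construction of this connecting path is one of the main difficulties of \cite{Tro}.

Dolce and Tropeano ask in \cite{DT} for a version of Theorem~\ref{thm:main} with no assumption on $p$. With a little more work our argument gives one, and it also allows a fixed part.

\begin{thm}\label{thm:general}
Let $p\colon S\to\bA_g$ be arbitrary, and let $Y$ be the normalization of the Zariski closure of $T$ in $\bA_g$. If a section $\sigma$ of $\cA$ is ramified relative to $Y$, then $M^{\rel}_\sigma\ne0$.
\end{thm}

We make no claim about unramified non-torsion sections. These are treated in \cite{And} when $\Mon(\cA)$ is arithmetic, and in \cite{DT2} by means of a different group, defined by loops which need not fix the periods.

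\paragraph{Strategy of the proofs.}
As in \cite{Tro}, we compare two lifts of the same loop. The new point is to base them \emph{at a ramification point} of a Galois closure, so that no connecting path is needed.

A ramified section $\sigma$ is moved by some Galois automorphism $\tau$ which has a fixed point $z$ (Lemma~\ref{lem:inertia}). The section $\sigma\circ\tau-\sigma$ is non-zero, so its logarithm changes along some loop $\gamma$ based at $z$ (Lemma~\ref{lem:log}). The loops $\gamma$ and $\tau\circ\gamma$ have the same base point and the same image in $\bA_g$. Their difference therefore fixes the periods, and by the choice of $\gamma$ it changes the logarithm of $\sigma$.

The two lemmas are classical, and we include their proofs. The first is the basic property of inertia groups. The second is a divisibility argument, also used in \cite{DT}, which \cite{Tro} traces back to Manin \cite{Man}. The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:nontrivial} and is independent of Section~\ref{sec:complements}.

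\section{Generalities on sections}

\subsection{Logarithms along paths}\label{sec:paths}

Let $X$ be a variety over $\bA_g$, let $\sigma$ be a section of $\cA_X$, and let $\gamma\colon[0,1]\to X(\bC)$ be a path. A \emph{logarithm of $\sigma$ along $\gamma$} is a path $\ell$ in $\Lie(\fA_g)$ such that $\exp\circ\,\ell=\sigma\circ\gamma$. Since $\exp$ is a covering, there is exactly one for each initial value in $\exp^{-1}(\sigma(\gamma(0)))$. In this way $\pi_1(X(\bC),x)$ acts on $\exp^{-1}(\sigma(x))$.

For the zero section we obtain the linear action $\rho$ on the period lattice $\Lambda_x\cong\bZ^{2g}$, whose image is $\Mon(\cA_X)$. It factors through the fundamental group of $\bA_g(\bC)$. For general $\sigma$ the set $\exp^{-1}(\sigma(x))$ is a coset of $\Lambda_x$. Two logarithms of $\sigma$ differ by a logarithm of the zero section, so a loop $\gamma$ acts on this coset by an affine map with linear part $\rho(\gamma)$. By definition, the relative monodromy group consists of the translations among these maps:
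\begin{equation}\label{eq:rel}
M^{\rel}_\sigma=\{\ell(1)-\ell(0)\ :\ \ell\text{ is a logarithm of $\sigma$ along a loop in }\ker\rho\}\subseteq\Lambda_x.
\end{equation}
Transport along a path identifies the groups attached to different base points, so we are free to choose $x$.

\subsection{Ramification and inertia}\label{sec:inertia}

Let $X\to Y$ be a finite surjective morphism of normal varieties over $\bA_g$. Let $Z$ be the normalization of $Y$ in a Galois closure of $\bC(X)/\bC(Y)$, and let $G$ be the Galois group. The varieties $X$ and $X^{\ur}$ are the normalizations of $Y$ in intermediate fields. Hence there are subgroups $H\subseteq H'\subseteq G$ and finite surjective morphisms
\[
Z\xrightarrow{\ r\ }X=Z/H\xrightarrow{\ q\ }X^{\ur}=Z/H'\longrightarrow Y=Z/G.
\]

\begin{lem}\label{lem:inertia}
Let $\sigma$ be a section of $\cA_X$ which is ramified relative to $Y$. Then there are $\tau\in G$ and $z\in Z(\bC)$ such that $\tau(z)=z$ and $\sigma\circ r\circ\tau\ne\sigma\circ r$.
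\end{lem}

\begin{proof}
The subgroup $N=\{\tau\in G:\sigma\circ r\circ\tau=\sigma\circ r\}$ contains $H$. Suppose that it also contains the stabilizer $G_z$ of every $z\in Z(\bC)$. Then the completed local rings of $Z/N$ and of $Z/G$ at the images of $z$ are both equal to $(\widehat{\mathcal O}_{Z,z})^{G_z}$, so $Z/N\to Y$ is \'etale (see \cite[Expos\'e V, Proposition 2.2]{SGA1}). Thus $\bC(Z/N)$ is an unramified extension of $\bC(Y)$ contained in $\bC(X)$, and $H'\subseteq N$ by the maximality of $X^{\ur}$. It follows that $\sigma\circ r$ factors through $Z/H'$, say $\sigma\circ r=\sigma'\circ q\circ r$. Since $r$ is surjective we get $\sigma=\sigma'\circ q$, contrary to the hypothesis.
\end{proof}

\subsection{Sections with a global logarithm}

We use the Lang--N\'eron theorem \cite[Theorem 1]{LN} in the following form: \emph{if $F$ is a finitely generated extension of $\bC$ and $B$ is an abelian variety over $F$ with zero $F/\bC$-trace, then $B(F)$ is finitely generated.} Section~\ref{sec:fixed} gives an elementary argument which can be used in its place.

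\begin{lem}\label{lem:log}
Let $Z$ be a normal variety over $\bA_g$ such that $\cA_Z$ is without fixed part. Let $\delta$ be a non-zero section of $\cA_Z$ which vanishes at a point $z\in Z(\bC)$. Then there is a loop based at $z$ along which the logarithm of $\delta$ starting at $0$ does not end at $0$.
\end{lem}

\begin{proof}
Suppose not. The space $Z(\bC)$ is connected and locally path connected. So the lifting criterion for coverings gives a continuous map $\lambda\colon Z(\bC)\to\Lie(\fA_g)$ with $\exp\circ\,\lambda=\delta$ and $\lambda(z)=0$. For $n\ge1$ put $\delta_n:=\exp\circ\,(\lambda/n)$, so that
\begin{equation}\label{eq:div}
n\delta_n=\delta,\qquad\delta_n(z)=0.
\end{equation}
Let $Z_n\to Z$ be the pullback along $\delta$ of the finite \'etale morphism $[n]\colon\cA_Z\to\cA_Z$. Then $\delta_n$ is a continuous section of the covering $Z_n(\bC)\to Z(\bC)$, so its image is a connected component of $Z_n(\bC)$. Connected components in the complex and Zariski topologies agree. This component is therefore a finite \'etale cover of $Z$ of degree one, and $\delta_n$ is algebraic.

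Hence $\delta$ is divisible by every $n$ in the group of sections of $\cA_Z$. This group is finitely generated by the Lang--N\'eron theorem, so $\delta=0$, a contradiction.
\end{proof}

\section{Proof of the main results}

\subsection{A loop with non-trivial relative monodromy}\label{sec:nontrivial}

\begin{prop}\label{prop:loop}
Let $f\colon X\to Y$ be a finite surjective morphism of normal varieties over $\bA_g$, with $\cA_X$ without fixed part. If a section $\sigma$ of $\cA_X$ is ramified relative to $Y$, then $M^{\rel}_\sigma\neq0$.
\end{prop}

\begin{proof}
Take $r\colon Z\to X$ as in Section~\ref{sec:inertia}, and $\tau,z$ as in Lemma~\ref{lem:inertia}. Since $\tau$ is an automorphism over $Y$, both $\sigma\circ r\circ\tau$ and $\sigma\circ r$ are sections of $\cA_Z$. Their difference
\[
\delta:=\sigma\circ r\circ\tau-\sigma\circ r
\]
is non-zero and vanishes at $z$. The scheme $\cA_Z$ is without fixed part, because it has the same geometric generic fiber as $\cA_X$. By Lemma~\ref{lem:log} there is a loop $\gamma$ based at $z$ along which the logarithm of $\delta$ starting at $0$ ends at some $\omega\ne0$.

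Consider the two loops
\[
\alpha:=r\circ\gamma,\qquad\alpha':=r\circ\tau\circ\gamma
\]
in $X$. Both are based at $r(z)$, and $f\circ\alpha=f\circ\alpha'$. Let $\ell$ and $\ell'$ be logarithms of $\sigma$ along $\alpha$ and $\alpha'$ with $\ell(0)=\ell'(0)$. For every $t$ the vectors $\ell(t)$ and $\ell'(t)$ lie in the same fiber of $\Lie(\fA_g)$, and $\ell'-\ell$ is the logarithm of $\delta$ along $\gamma$ starting at $0$. Hence
\[
\ell'(1)-\ell(1)=\omega.
\]

Let $\Gamma$ be the loop which runs through $\alpha$ backwards and then through $\alpha'$. Its image in $Y$ is a path followed by its reverse, so $\Gamma\in\ker\rho$. Running through $\ell$ backwards and then through $\ell'$ gives a logarithm of $\sigma$ along $\Gamma$, from $\ell(1)$ to $\ell'(1)$. By \eqref{eq:rel}, the non-zero period $\omega$ belongs to $M^{\rel}_\sigma$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
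Let $Y$ be the normalization of $p(U_p)$. As $U_p$ is normal and finite over $p(U_p)$, the map $p$ induces a finite surjective morphism $U_p\to Y$. Proposition~\ref{prop:loop} gives a loop in $U_p\subseteq S$ which fixes the periods and changes the logarithm of $\sigma$. \qed

\subsection{The rank}

The corollary is deduced from the theorem by conjugation, as in \cite{DT}.

\paragraph{Proof of Corollary~\ref{cor:rank}.}
The conjugate of the translation by $\omega$ under an affine map with linear part $u$ is the translation by $u(\omega)$. By Section~\ref{sec:paths}, the subspace $M^{\rel}_\sigma\otimes\bQ$ of $\bQ^{2g}$ is therefore stable under $\Mon(\cA)$. It is non-zero by Theorem~\ref{thm:main}, so it is the whole space. Thus $M^{\rel}_\sigma$ is a subgroup of $\bZ^{2g}$ of rank $2g$. \qed

\section{Some complements}\label{sec:complements}

\subsection{The case of a non-trivial fixed part}\label{sec:fixed}

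The hypothesis on the fixed part and the Lang--N\'eron theorem were used only in the last step of Lemma~\ref{lem:log}. The condition $\delta_n(z)=0$ allows us to dispense with both. We adapt the familiar proof of injectivity in Grothendieck's section conjecture \cite{Gro}, with reduction to finite fields in place of the Mordell--Weil theorem.

\begin{prop}\label{prop:fixed}
Lemma~\ref{lem:log}, and hence Proposition~\ref{prop:loop}, hold with no assumption on the fixed part.
\end{prop}

\begin{proof}
Suppose that for every $n$ there is a section $\delta_n$ satisfying \eqref{eq:div}. We must show that $\delta=0$. Choose a finitely generated field $k\subset\bC$ over which $Z$, $\cA_Z$, $\delta$ and $z$ are defined. The conditions \eqref{eq:div} determine $\delta_n$, because two sections of $Z_n\to Z$ which agree at $z$ are equal. So $\delta_n$ is invariant under $\Aut(\bC/k)$, and hence it is defined over $k$.

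Choose a finitely generated, integrally closed $\bZ$-algebra $R$ with fraction field $k(Z)$, such that the generic fiber extends to an abelian scheme $\cB$ over $R$ and $\delta\in\cB(R)$. Each $\delta_n$ is a $k(Z)$-point of the finite $R$-scheme $[n]^{-1}(\delta)$. As $R$ is integrally closed, $\delta_n\in\cB(R)$.

For a maximal ideal $\mathfrak m$ of $R$, the field $R/\mathfrak m$ is finite, and so is the group $\cB(R/\mathfrak m)$. Taking for $n$ the order of this group, we see that $\delta=n\delta_n$ vanishes modulo $\mathfrak m$. The closed points are dense in $\Spec R$, so $\delta=0$.
\end{proof}

\subsection{The case of an arbitrary modular map}

We need three standard facts about a normal variety $X$ with regular locus $X_{\reg}$.
\begin{itemize}
\item[(a)] For a dense open subset $X^0\subseteq X$, the map $\pi_1(X^0(\bC))\to\pi_1(X(\bC))$ is surjective \cite[Proposition 2.10]{Kol}.
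\item[(b)] A rational section of an abelian scheme over $X$ is defined on all of $X_{\reg}$ \cite[\S8.4, Corollary 6]{BLR}.
\item[(c)] If $W\subseteq X(\bC)$ is open, every holomorphic function on $W\cap X_{\reg}$ extends holomorphically to $W$ \cite[Chapter 7, \S4]{GR}.
\end{itemize}
Note also that, by \eqref{eq:rel}, the relative monodromy group is unchanged under pullback by a morphism which is surjective on fundamental groups.

\paragraph{Proof of Theorem~\ref{thm:general}.}
Assume that $M^{\rel}_\sigma=0$. Let $X$ be the normalization of $Y$ in the algebraic closure of $\bC(Y)$ in $\bC(S)$. Then $X\to Y$ is finite, $X^{\ur}=S^{\ur}$, and the induced morphism $h\colon S\to X$ has geometrically irreducible generic fiber. Choose a dense open subset $X^0\subseteq X_{\reg}$ over which $h$ is smooth and surjective with irreducible fibers.

We first descend $\sigma$ to $X^0$. Let $F$ be one of these fibers and let $s\in F(\bC)$. The map $p$ is constant on $F$, so every loop in $F$ fixes the periods, and hence the logarithms of $\sigma$. It then also fixes the logarithms of $\sigma_{|F}-\sigma(s)$, and this section is zero by Proposition~\ref{prop:fixed}. Thus $\sigma$ is constant on the fibers. By descent along the smooth surjection $h^{-1}(X^0)\to X^0$, we have $\sigma=\xi\circ h$ on $h^{-1}(X^0)$ for a section $\xi$ of $\cA_{X^0}$. A surjective submersion with connected fibers is surjective on fundamental groups, so $M^{\rel}_\xi=0$.

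Next we extend $\xi$ to $X$. By (b) it extends to $X_{\reg}$, and by (a) its relative monodromy remains trivial. Let $W\subseteq X(\bC)$ be the preimage of a small open ball in $\bA_g(\bC)$. Every loop in $W\cap X_{\reg}$ fixes the periods, so $\xi$ has a single-valued holomorphic logarithm on $W\cap X_{\reg}$. By (c) this logarithm extends to $W$. Exponentiating, we extend $\xi$ holomorphically to $X(\bC)$. The graph of the extension is the closure of the graph of $\xi$, so it is an algebraic variety. It maps birationally and bijectively onto the normal variety $X$, hence isomorphically by Zariski's main theorem.

So $\xi$ is a section of $\cA_X$ with $\sigma=\xi\circ h$, and $M^{\rel}_\xi=0$ by (a). By Propositions~\ref{prop:loop} and~\ref{prop:fixed}, $\xi$ factors through $X^{\ur}=S^{\ur}$. Hence $\sigma$ is unramified relative to $Y$. \qed

\end{document}
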